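\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Ow}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\colim}{colim}

\title{A determinantal proof of Raynaud-Gruson's flattening theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Raynaud-Gruson's theorem on flattening by blow-ups, over an arbitrary quasi-compact and quasi-separated base, by induction on the ranks of a homogenized presentation matrix. Each step blows up an ideal of minors, enlarged so that the center avoids the given open subset. On each chart, either the module is flat or the ranks increase. The argument uses no d\'evissage, no valuation rings and no limit theorem for flatness.
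\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flat morphisms of quasi-compact and quasi-separated rigid spaces have flat formal models \cite{BL}. The reason is that a module can be made flat by blowing up the base, without modifying an open subset over which it is already flat. For schemes this principle goes back to Raynaud and Gruson (\cite{RG}, I.5.2.2). We consider it in the following form.

\begin{teo}[cf. (\cite{Stacks}, 0815), (\cite{Gui}, 1.1)]\label{main}
Let $X$ be a quasi-compact and quasi-separated scheme, $U\subseteq X$ a quasi-compact open subset, and $Y\to X$ a morphism of finite presentation. Let $\mathcal F$ be a quasi-coherent $\Ow_Y$-module of finite type whose restriction to $Y\times_XU$ is finitely presented and $U$-flat. One can find a blow-up $f:X'\to X$ with the following properties:
\begin{itemize}
\item[$(1)$] Its center is a closed subscheme of finite presentation which does not meet $U$.
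\item[$(2)$] The strict transform $\mathcal F'$ of $\mathcal F$ is $X'$-flat, and is a finitely presented module on the strict transform $Y'$ of $Y$.
\end{itemize}
\end{teo}

To form the strict transforms, one pulls $\Ow_Y$ and $\mathcal F$ back to $X'\times_XY$ and divides each by its sections supported over the exceptional divisor. The first quotient is $\Ow_{Y'}$. The second is a module over the first, and is $\mathcal F'$.

Our proof is an induction. Suppose that $X=\Spec A$, that $U$ is the complement of $V(t_1,\dots,t_s)$, and that $\mathcal F$ is the cokernel of a matrix of polynomials over $A$. Homogenize this matrix. At each point of the base, its ranks in the successive degrees form a sequence of integers. The lexicographically smallest sequence occurs on a closed subscheme $V(J)$ defined by minors, and $\mathcal F$ is flat over $V(J)$. We may not blow up $J$, because $V(J)$ can meet $U$. For instance, the scheme $ax_1=bx_2=1$ is flat over $\mathbb Q[a,b]$, but its projective closure contains a whole line over the origin. We blow up instead
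$$
J+(t_1^N,\dots,t_s^N),\qquad N\gg0 .
$$
On the chart of a minor, Cramer's rule yields new relations in the strict transform, and the smallest sequence of ranks increases. On the chart of $t_i^N$, the pullback of $\mathcal F$ is already flat. Since the sequence of ranks cannot increase forever, the process stops.

Section \ref{ranks} introduces the sequences of ranks and treats the charts of the first kind, cf. \ref{increase}. Section \ref{dilat} treats the charts of the second kind, cf. \ref{deep}; this is where flatness over $U$ is used. In Section \ref{ideals} we run the induction and obtain an affine version of the theorem, cf. \ref{affine}. Theorem \ref{main} is deduced from it in Section \ref{global}. Apart from the definition of a blow-up, we need only Hilbert's basis theorem, linear algebra, the basic properties of $\Tor$, and the extension of quasi-coherent ideals recalled in \ref{extension}.

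The proofs in \cite{RG} and \cite{Stacks} rest on d\'evissage. Guignard \cite{Gui} works instead on the inverse limit of all admissible blow-ups, an approach also sketched by Fujiwara and Kato \cite{FK}. His argument uses the valuative structure and the quasi-compactness of this limit, a finite presentation theorem over valuation rings, the openness of the flat locus, the descent of flatness along filtered colimits, and the theorem on compositions of admissible blow-ups (cf. \cite{Stacks}, 053E, 0399, 02JO and \cite{RG}, I.5.1.4). None of these is needed here.

The closest earlier arguments are those for proper morphisms. The idea that the fibers improve when a flattening stratum is blown up is Hironaka's \cite{Hir}, and has been developed by McQuillan \cite{McQ} and Rydh \cite{Rydh}. In particular, Rydh describes how to flatten a projective morphism of noetherian schemes by treating the Hilbert polynomials in decreasing order, the improvement being proved by d\'evissage. For projective morphisms one can also obtain a flattening modification from the Hilbert scheme (\cite{AO}, 3.3). Several of our ingredients are classical. Proposition \ref{stratum} follows the construction of flattening stratifications (\cite{Mum}, Lecture 8), and the computation in \ref{increase} is the one behind flattening by Fitting ideals (\cite{RG}, I.5.4). Lemma \ref{acc} is a form of Maclagan's finiteness principle \cite{Mac}, see also \cite{AP}. Lemma \ref{criterion} is well known, as is the technique of proving flatness by lifting relations, and the gluing in Section \ref{global} is the usual one, found also in \cite{Gui}. What we have not found elsewhere is Proposition \ref{deep} and the resulting choice of center. They allow the induction to run on a compactification which is not flat over $U$.

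\section{Rank functions of homogeneous matrices}\label{ranks}

Rings are commutative. We write $A[x]$ for $A[x_1,\dots,x_n]$, and $M_R$ for $M\otimes_AR$ when $R$ is an $A$-algebra. In this section the integers $n$ and $r$ are fixed.

\subsection{}\label{setup}
Let $A$ be a ring. We grade $G_A=A[x_0,x_1,\dots,x_n]^r$ by placing its basis vectors $\varepsilon_1,\dots,\varepsilon_r$ in degree $0$. The \textbf{monomials} of $G_A$ are the elements $x_0^{\nu_0}\cdots x_n^{\nu_n}\varepsilon_i$.

A \textbf{homogeneous matrix} $\varphi$ over $A$ is a finite list of homogeneous elements of $G_A$, of possibly different degrees, called its columns. For $d\geq0$, consider all products of degree $d$ of a column of $\varphi$ by a monomial in $x_0,\dots,x_n$. Their coordinates in the basis of monomials of degree $d$ are the columns of a finite matrix $\varphi_d$ with entries in $A$. Thus $\bigoplus_d\coker\varphi_d$ is the quotient of $G_A$ by the submodule generated by the columns of $\varphi$.

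Setting $x_0=1$ in this quotient gives a finitely presented $A[x]$-module $M(\varphi)$. As an $A$-module,
\begin{equation}\label{colimit}
M(\varphi)=\colim\bigl(\coker\varphi_0\xrightarrow{x_0}\coker\varphi_1\xrightarrow{x_0}\cdots\bigr).
\end{equation}
Any quotient of $A[x]^r$ by finitely many relations has the form $M(\varphi)$: it suffices to homogenize the relations.

\subsection{}
The \textbf{rank function} of a homogeneous matrix $\varphi$ over a field is the function $d\mapsto\operatorname{rank}\varphi_d$. We order rank functions, over all fields at once, lexicographically: $\rho<\sigma$ if $\rho(d)<\sigma(d)$ for the first $d$ at which they differ. This is a total order.

\begin{lem}\label{acc}
There is no infinite strictly increasing sequence of rank functions.
\end{lem}

Call a set of monomials \emph{stable} if it is closed under multiplication by $x_0,\dots,x_n$. Stable sets satisfy the ascending chain condition, since $G_{\mathbb Q}$ is a noetherian module. Order the monomials lexicographically by $(i,\nu_0,\dots,\nu_n)$. Given a homogeneous matrix $\varphi$ over a field, the leading monomials of the nonzero homogeneous elements of the submodule generated by its columns form a stable set. By Gaussian elimination, this set has $\operatorname{rank}\varphi_d$ elements of degree $d$.

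Suppose that $\rho_1<\rho_2<\cdots$, and let $E_1,E_2,\dots$ be corresponding stable sets. Let $E$ be maximal among the stable sets contained in infinitely many $E_j$. After passing to a subsequence, $E$ is contained in every $E_j$. By maximality, a monomial outside $E$ belongs to only finitely many $E_j$. Let $d$ be the first degree in which $\rho_1$ and $\rho_2$ differ. For large $j$, the set $E_j$ agrees with $E\subseteq E_1$ in degrees at most $d$. Then $\rho_j(e)\leq\rho_1(e)=\rho_2(e)$ for $e<d$, and $\rho_j(d)\leq\rho_1(d)<\rho_2(d)$. Hence $\rho_j<\rho_2$, a contradiction. \qed

\subsection{}
Let $\varphi$ be a homogeneous matrix over a nonzero ring $A$, and let $A_\varphi\subseteq A$ be the subring generated by its coefficients. This ring is nonzero and noetherian. For a prime $\p$ of $A_\varphi$, we denote by $\rho_\p$ the rank function of $\varphi$ over the residue field $\kappa(\p)$.

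\begin{prop}\label{stratum}
Among the functions $\rho_\p$ there is a smallest one, denoted by $\rho=\rho(\varphi)$. Let $J\subseteq A_\varphi$ be the ideal generated by the minors of size $\rho(d)+1$ of $\varphi_d$, for all $d\geq0$. Then the module $M(\varphi)$, formed over $A_\varphi/J$, is flat over $A_\varphi/J$.
\end{prop}

Set $Z_{-1}=\Spec A_\varphi$. Inductively, let $\rho(d)$ be the minimum of $\rho_\p(d)$ for $\p\in Z_{d-1}$, and let $Z_d\subseteq Z_{d-1}$ be the subset where it is attained. Then $Z_d$ is nonempty, and is cut out in $Z_{d-1}$ by the minors of size $\rho(d)+1$ of $\varphi_d$. The intersection of the $Z_d$ is therefore $V(J)$, and it is nonempty by quasi-compactness. By construction, $\rho_\p=\rho$ for $\p\in V(J)$, and $\rho_\p>\rho$ for the other primes.

Over $A_\varphi/J$, the matrix $\varphi_d$ has locally an invertible minor of size $\rho(d)$, and all its larger minors vanish. Row and column operations bring it locally to the form $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, so its cokernel is locally free. By (\ref{colimit}), $M(\varphi)$ is a filtered colimit of flat modules over this ring, hence is flat. \qed

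\begin{prop}\label{increase}
With the notation of \ref{stratum}, let $b$ be a minor of size $\rho(d)+1$ of $\varphi_d$, for some $d$. Let $B$ be a nonzero $A$-algebra in which $b$ is a nonzerodivisor and $JB=bB$. Then there is a homogeneous matrix $\varphi'$ over $B$ such that $\rho(\varphi')>\rho(\varphi)$ and such that $M(\varphi')$ is the quotient of $M(\varphi)_B$ by a submodule killed by $b$.
\end{prop}

Let $D$ be a square submatrix of $\varphi_d$ of size $\rho(d)+1$ with determinant $b$, and let $C$ be the matrix formed by the full columns of $\varphi_d$ which pass through $D$. By Cramer's rule, each entry of $C\adj(D)$ is the determinant of a matrix obtained from $D$ by replacing one row with a row of $C$. These entries lie in $J$, so that over $B$ we can write
$$
C\adj(D)=b\,C'.
$$
Since $D\adj(D)=b\cdot\mathrm{Id}$ and $b$ is a nonzerodivisor, $C'$ contains the identity matrix of size $\rho(d)+1$ as a submatrix. View the columns of $C'$ as elements of degree $d$ of $G_B$, and append them to $\varphi$ to obtain $\varphi'$. Their products with $b$ lie in the image of $\varphi_d$, so the kernel of $M(\varphi)_B\to M(\varphi')$ is killed by $b$.

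Let $\q$ be a prime of $B_{\varphi'}$, let $\rho'_\q$ be the rank function of $\varphi'$ at $\q$, and let $\p$ be the inverse image of $\q$ under $A_\varphi\to B_{\varphi'}$. Appending columns lowers no rank, so $\rho'_\q\geq\rho_\p\geq\rho$. Moreover $\rho'_\q(d)\geq\rho(d)+1$, because of the identity submatrix. Thus $\rho'_\q>\rho$ for every $\q$. \qed

\section{The flattening property of dilatations}\label{dilat}

We show that a module which is flat modulo $J$, and flat away from $t$, becomes flat when $J$ is made divisible by a high power of $t$. We start with a standard criterion.

\begin{lem}\label{criterion}
Let $M$ be a module over a ring $R$, and let $t\in R$ be a nonzerodivisor on $R$ and on $M$. If $M/tM$ is flat over $R/tR$ and $M[1/t]$ is flat over $R$, then $M$ is flat over $R$.
\end{lem}

A free resolution of $M$ reduces modulo $t$ to a free resolution of $M/tM$. Hence $\Tor_i^R(M,Q)=0$ for $i\geq1$ whenever $tQ=0$. Now let $Q$ be any $R$-module. The kernel of $t:Q\twoheadrightarrow tQ$ and the cokernel of $tQ\hookrightarrow Q$ are killed by $t$, so both maps induce injections on $\Tor_1^R(M,-)$. Thus $t$ acts injectively on $\Tor_1^R(M,Q)$. This module vanishes once $t$ is inverted, so it is zero. \qed

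\begin{prop}\label{deep}
Let $J$ be an ideal of a noetherian ring $A_0$, and let $M_0$ be a finitely generated $A_0[x]$-module such that $M_0/JM_0$ is flat over $A_0/J$. Let $A$ be an $A_0$-algebra, let $M=(M_0)_A$, and let $t\in A$ be such that $M[1/t]$ is flat over $A$. Then for every sufficiently large $N$ the following holds: if $R$ is an $A$-algebra in which $t$ is a nonzerodivisor and $JR\subseteq t^NR$, then $M_R$ is flat over $R$.
\end{prop}

Since $A_0[x]$ is noetherian, we can choose matrices
\begin{equation}\label{sequence}
A_0[x]^l\xrightarrow{\ \beta\ }A_0[x]^m\xrightarrow{\ \alpha\ }A_0[x]^r
\end{equation}
such that $\coker\alpha=M_0$ and the image of $\beta$ is $\alpha^{-1}(JA_0[x]^r)$. The sequence (\ref{sequence}) becomes exact modulo $J$. As $M_0/JM_0$ is flat over $A_0/J$, it remains exact over every $A_0/J$-algebra.

Let $K\subseteq A[x]^r$ be the image of $\alpha$ over $A$. The columns of $\alpha\beta$ lie in $K\cap JA[x]^r$, and the module
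$$
(K\cap JA[x]^r)/JK=\Tor_1^A(M,A/JA)
$$
vanishes once $t$ is inverted. Some power $t^e$ therefore multiplies each of these finitely many columns into $JK$. In other words,
$$
t^e\alpha\beta=\alpha\gamma
$$
for some matrix $\gamma$ with entries in $JA[x]$.

Let $N>e$, and let $R$ be as in the statement. Over $R$ we can write $\gamma=t^{e+1}\gamma'$, and cancelling $t^e$ gives
$$
\alpha\beta=t\,\alpha\gamma'.
$$
We claim that $t$ is a nonzerodivisor on $M_R$. Suppose that $tv=\alpha u$ with $v\in R[x]^r$ and $u\in R[x]^m$. Since $R/tR$ is an $A_0/J$-algebra, the sequence (\ref{sequence}) is exact over it, so $u=\beta w+tu'$ for some $w\in R[x]^l$ and $u'\in R[x]^m$. Then $tv=t\,\alpha(\gamma'w+u')$. Hence $v$ lies in the image of $\alpha$, which proves the claim.

Finally, $M_R/tM_R$ and $M_R[1/t]$ are base changes of the flat modules $M_0/JM_0$ and $M[1/t]$. Lemma \ref{criterion} now shows that $M_R$ is flat. \qed

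\section{Flattening ideals}\label{ideals}

\subsection{}\label{invertible}
An ideal is \textbf{invertible} if it is Zariski-locally generated by a nonzerodivisor. We use two elementary facts.
\begin{itemize}
\item[$(a)$] Given generators of an invertible ideal, the ideal is locally generated by one of them, which is then a nonzerodivisor.
\item[$(b)$] If a product of ideals $\fa\fb$ is invertible, then so are $\fa$ and $\fb$.
\end{itemize}
For $(a)$, note that the quotients of the given generators by a local generator generate the unit ideal. By $(a)$, the ideal in $(b)$ is locally generated by a nonzerodivisor $ab$ with $a\in\fa$ and $b\in\fb$. Then $b\fa\subseteq(ab)$ gives $\fa=(a)$, and likewise $\fb=(b)$.

\subsection{}\label{strict}
Let $I=(t_1,\dots,t_s)$ be an ideal of a ring $A$, and let $M$ be an $A[x]$-module. For an $A$-algebra $R$, let $M_R^{\st}$ be the quotient of $M_R$ by the elements killed by a power of $I$. Equivalently,
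$$
M_R^{\st}=\operatorname{Im}\Bigl(M_R\to\prod_{i=1}^sM_R[1/t_i]\Bigr).
$$
Its formation commutes with localization of $R$. Moreover, a surjection $M\to M'$ which is bijective after inverting each $t_i$ induces isomorphisms $M_R^{\st}\cong(M')_R^{\st}$ for all $R$.

\begin{defi}
A finitely generated ideal $\fa\subseteq A$ \textbf{flattens} $M$, relative to $I$, if it has the same radical as $I$ and if $M_R^{\st}$ is flat over $R$ and finitely presented over $R[x]$ for every $A$-algebra $R$ such that $\fa R$ is invertible.
\end{defi}

\begin{teo}\label{affine}
Let $I=(t_1,\dots,t_s)$ be an ideal of a ring $A$, and let $M$ be a finitely generated $A[x]$-module. Assume that each $M[1/t_i]$ is flat over $A$ and finitely presented over $A[1/t_i][x]$. Then some ideal of $A$ flattens $M$.
\end{teo}

Write $M=A[x]^r/K$. Each $K[1/t_i]$ is finitely generated, so there is a finitely generated submodule $K'\subseteq K$ with $K'[1/t_i]=K[1/t_i]$ for all $i$. By \ref{strict} we may replace $M$ with $A[x]^r/K'$. It is thus enough to treat the modules $M=M(\varphi)$, for fixed $n$ and $r$. The theorem is trivial over the zero ring. If it fails, Lemma \ref{acc} lets us choose a counterexample $(A,I,\varphi)$ for which $\rho(\varphi)$ is largest. We shall construct an ideal which flattens $M=M(\varphi)$.

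The ideal $J\subseteq A_\varphi$ of \ref{stratum} is generated by finitely many of its defining minors, say $b_1,\dots,b_h$. By \ref{stratum}, Proposition \ref{deep} applies to $A_0=A_\varphi$, to $J$, and to each $t=t_i$. Choose an exponent $N\geq1$ which works for all $i$, and set
$$
\fc=(b_1,\dots,b_h,t_1^N,\dots,t_s^N)\subseteq A .
$$

Fix $j$ and write $b=b_j$. Let $B_j\subseteq A[1/b]$ be the $A$-subalgebra generated by the fractions $c/b$ with $c\in\fc$. In $B_j$, the element $b$ is a nonzerodivisor, it generates $JB_j$, and it divides every $t_i^N$. We claim that some ideal $\fb_j\subseteq B_j$ flattens $M_{B_j}$ relative to $IB_j$. This is clear if $B_j=0$. Otherwise \ref{increase} provides $\varphi'$ with $\rho(\varphi')>\rho(\varphi)$, and a surjection $M_{B_j}\to M(\varphi')$ whose kernel is killed by $b$, hence by every $t_i^N$. In particular $M(\varphi')[1/t_i]=M_{B_j}[1/t_i]$ is flat over $B_j$. By maximality of $\rho(\varphi)$, some ideal flattens $M(\varphi')$. It also flattens $M_{B_j}$ by \ref{strict}, and the claim follows.

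We now bring $\fb_j$ back to $A$. Write generators of $\fb_j$ as $a_1/b^e,\dots,a_p/b^e$ with $a_1,\dots,a_p\in A$. Both $bB_j$ and $\fb_j$ contain a power of $IB_j$, so $b^e\fb_j$ contains $I^LB_j$ for some $L$. The ideal $\fa_j=(a_1,\dots,a_p)+I^L$ of $A$ then satisfies
\begin{equation}\label{descend}
\fa_jB_j=b^e\fb_j .
\end{equation}

Let $\fa=I\,\fc\,\fa_1\cdots\fa_h$. This ideal is finitely generated, is contained in $I$, and contains a power of $I$. Let $R$ be an $A$-algebra such that $\fa R$ is invertible. By \ref{invertible}$(b)$, the ideals $\fc R$ and $\fa_jR$ are invertible. The two properties required of $M_R^{\st}$ are Zariski-local on $R$. By \ref{invertible}$(a)$, we may therefore assume that $\fc R$ is generated by a nonzerodivisor which is one of the $t_i^N$ or one of the $b_j$.
\begin{itemize}
\item[$\triangleright$] If $\fc R=t_i^NR$, then $JR\subseteq t_i^NR$, so $M_R$ is flat by \ref{deep}. In particular it has no $t_i$-torsion. Thus $M_R^{\st}=M_R$, which is flat and finitely presented.
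\item[$\triangleright$] If $\fc R=b_jR$, then $A[1/b_j]\to R[1/b_j]$ maps $B_j$ into the subring $R$, so $R$ is a $B_j$-algebra. The ideal $\fb_jR$ is invertible by (\ref{descend}) and \ref{invertible}$(b)$. Since $\fb_j$ flattens $M_{B_j}$, the module $M_R^{\st}$ is flat and finitely presented.
\end{itemize}
Hence $\fa$ flattens $M$, contrary to the choice of $(A,I,\varphi)$. \qed

\section{Proof of Raynaud-Gruson's theorem}\label{global}

\subsection{}\label{extension}
We use the following standard fact (\cite{Stacks}, 01PF). If $W$ is a quasi-compact open subset of a quasi-compact and quasi-separated scheme $X$, then every quasi-coherent ideal of finite type of $\Ow_W$ is the restriction of a quasi-coherent ideal of finite type of $\Ow_X$.

\subsection{}
Let $X$, $U$, $Y$ and $\mathcal F$ be as in Theorem \ref{main}. Cover $Y$ by finitely many affine open subsets $Y_\lambda$, each mapping into an affine open subset $X_\lambda=\Spec A_\lambda$ of $X$. The open set $U\cap X_\lambda$ is quasi-compact, so it is the complement of $V(I_\lambda)$ for a finitely generated ideal $I_\lambda\subseteq A_\lambda$. The ring $\Gamma(Y_\lambda,\Ow_Y)$ is the quotient of a polynomial ring $A_\lambda[x]$ by a finitely generated ideal. Consequently the $A_\lambda[x]$-module $M_\lambda=\Gamma(Y_\lambda,\mathcal F)$ satisfies the hypotheses of Theorem \ref{affine}. Let $\fa_\lambda$ be an ideal which flattens it relative to $I_\lambda$.

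The ideal $\fa_\lambda$ is trivial on $U\cap X_\lambda$, so it glues with $\Ow_U$ to an ideal of finite type on $U\cup X_\lambda$. Extend the latter by \ref{extension} to a quasi-coherent ideal $\mathcal I_\lambda\subseteq\Ow_X$ of finite type, and let $f:X'\to X$ be the blow-up of $\mathcal I=\prod_\lambda\mathcal I_\lambda$. This ideal is of finite type and is trivial on $U$, which gives $(1)$. Note that $V(\mathcal I)\cap X_\lambda=V(I_\lambda)$ as sets.

Let $\Spec R$ be an affine open subset of $f^{-1}(X_\lambda)$. The ideal $\mathcal I$ becomes invertible on $X'$, so its factor $\fa_\lambda R$ is invertible by \ref{invertible}$(b)$. On $\Spec R$, the exceptional divisor has support $V(I_\lambda R)$. Hence on $\Spec R\times_XY_\lambda$ the sheaf $\mathcal F'$ is associated with $(M_\lambda)_R^{\st}$, which is flat over $R$ and finitely presented over $R[x]$. The ring of the corresponding affine open subset of $Y'$ is a quotient of $R[x]$, so the module is finitely presented over that ring as well. These open subsets cover $Y'$. This gives $(2)$ and proves Theorem \ref{main}. \qed

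\begin{thebibliography}{McQ24}

\bibitem[AO00]{AO} D. Abramovich and F. Oort, \emph{Alterations and resolution of singularities}, in: Resolution of singularities (Obergurgl, 1997), Progr. Math. 181, Birkh\"auser, 2000; arXiv:math/9806100.

\bibitem[AP04]{AP} M. Aschenbrenner and W. Y. Pong, \emph{Orderings of monomial ideals}, Fund. Math. 181 (2004), 27--74; arXiv:math/0305384.

\bibitem[BL93]{BL} S. Bosch and W. L\"utkebohmert, \emph{Formal and rigid geometry. II. Flattening techniques}, Math. Ann. 296 (1993), 403--429.

\bibitem[FK06]{FK} K. Fujiwara and F. Kato, \emph{Rigid geometry and applications}, in: Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. 45, Math. Soc. Japan, 2006, 327--386.

\bibitem[Gui18]{Gui} Q. Guignard, \emph{A new proof of Raynaud-Gruson's flattening theorem}, arXiv:1801.01188.

\bibitem[Hir75]{Hir} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975), 503--547.

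\bibitem[Mac01]{Mac} D. Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math. Soc. 129 (2001), 1609--1615.

\bibitem[McQ24]{McQ} M. McQuillan, \emph{Flattening and algebrisation}, arXiv:2412.00998.

\bibitem[Mum66]{Mum} D. Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton University Press, 1966.

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e. Techniques de ``platification'' d'un module}, Invent. Math. 13 (1971), 1--89.

\bibitem[Ryd25]{Rydh} D. Rydh, \emph{Functorial flatification of proper morphisms}, arXiv:2501.08394.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
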